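\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of conformal mapping in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bishop's theorem that a $(1+\eps)$-quasiconformal map from the unit disk onto a simple $n$-gon can be computed in time $O(n\log\frac1\eps\log\log\frac1\eps)$, whatever the shape of the polygon. A normal families argument supplies the first approximation, and Cauchy's formula improves it.
\end{abstract}

\maketitle

\section{Introduction}

By the Riemann mapping theorem every simple polygon bounds a conformal image of the unit disk $\D$, but the theorem says nothing about the work needed to find the map. Bishop \cite{Bi} proved that this work is linear in the number of vertices, however badly the polygon is shaped. In this paper we give a much shorter proof, with the same dependence on the accuracy.

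\begin{thm}[Bishop]\label{thm1}
Let $\Omega$ be bounded by a simple $n$-gon, let $0<\eps<1$ and put $p=2+\log\frac1\eps$. A $(1+\eps)$-quasiconformal map of $\D$ onto $\Omega$ can be computed in time $O(np\log p)$, with an absolute constant.
\end{thm}

The terms have the same meaning as in \cite{Bi}. A step is an exact arithmetic operation, a comparison, or an evaluation of $\exp$ or $\log$. After a M\"obius change of variable the disk is covered by $O(n)$ disks and annuli. On each we give a formula made from elementary functions and a power or Laurent series with $O(p)$ terms. The map is the sum of these formulas, weighted by a partition of unity.

The only unknowns in the Schwarz--Christoffel formula are the preimages $\mathbf z$ of the vertices, and the algorithm finds these too. For $n$-tuples on the unit circle, let $d_{QC}(\mathbf w,\mathbf z)$ be the infimum of $\log K$ over the $K$-quasiconformal self-maps of $\D$ taking $\mathbf z$ to $\mathbf w$.

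\begin{thm}[Bishop]\label{thm2}
In the same time one can compute an $n$-tuple $\mathbf w$ on the unit circle with $d_{QC}(\mathbf w,\mathbf z)<\eps$.
\end{thm}

The proof in \cite{Bi} first reaches a fixed accuracy and then applies a Newton iteration, and so does ours. We keep several of its ingredients: the iota map as a source of rough information, a covering by Whitney disks and long annuli, truncation of series to enlarge the region where they are accurate, and the fast multipole method with FFT translations. We do not quote any lemma of \cite{Bi}. The rest of that proof is replaced by three ideas.

The first is that rough information at many points gives precise information at one point. If we know a conformal map on a net, up to bounded hyperbolic error, then we know the boundary of its image, and hence the map itself. By compactness, a bounded part of the net determines the map locally to any fixed accuracy. So the first approximation can be read from a finite table. This replaces the finitely bent domains, the angle scaling chain and the thick/thin decomposition of polygons in \cite{Bi}. The table is the same for all $\Omega$, $n$ and $\eps$. We only prove that it exists, so our constant is not explicit.

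The second idea concerns assembling the local maps. Each is known up to an affine change of variable, and composing these changes along a tree would let errors build up. We instead place points on the line by prescribing Penner's lambda lengths. With this rule the errors contract.

The third idea is to leave the local maps unglued during the iteration. Composed with the inverse of the true map, they form a piecewise holomorphic function with small jumps. Cauchy's formula recovers this function from its jumps, and the jumps are computable to second order. No Beltrami equation is needed. Moreover, our local formulas are linear in their coefficients, so we never compose or revert a power series.

These ideas have precedents. The passage from rigidity to a local estimate is like the one used by Rodin and Sullivan \cite{RS} for circle packings. The connection between lambda lengths and quasisymmetry is due to Penner and Sullivan \cite{Pe}; see also \cite{PS}. Wegmann \cite{We} computes conformal maps by a Newton method whose steps are linear boundary problems, and splitting a near-identity transition map by iterating the additive problem is familiar from complex analysis \cite{Fo}. Our tree is a one-dimensional relative of the quadtrees in \cite{BEG}. For practical methods see \cite{BT,DT}.

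\section{Summary of the proof}\label{summary}

We work in the upper half-plane $\HH$ and return to $\D$ by a M\"obius map at the end. Let $v_1,\dots,v_n$ be the vertices in counterclockwise order and $\pi\theta_j$ the interior angles. Let $f:\HH\to\Omega$ be conformal with $f(\infty)=v_n$, let $Z$ be the set of finite prevertices, and put $\rho(z)=\dist(z,Z)$. An \emph{affine map} is a map $u\mapsto au+b$ with $a>0$ and $b$ real.

An $\eps$-representation, defined in Section \ref{reps}, is a list of $O(n)$ local approximations to $f$ with relative error $\eps$. A number called its drift measures how far the regions have moved from their intended positions, and must stay below a constant $c_1$. We prove the following for a small absolute constant $\eps_0$ and all $\eps\le\eps_0$.
\begin{enumerate}
\item (Start) An $\eps_0$-representation with drift at most $\eps_0$ can be computed in time $O(n)$ (Lemma \ref{start}).
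\item (Improve) An $\eps$-representation with drift at most $c_1/2$ can be turned into an $\eps^{3/2}$-representation in time $O(np\log p)$. The drift grows by $O(\eps)$ (Lemma \ref{improve}).
\item (Finish) An $\eps$-representation yields, in time $O(np)$, a $(1+O(\eps))$-quasiconformal map $\Phi$ of $\HH$ onto $\Omega$ of the required form, and the points $\Phi^{-1}(v_j)$ (Lemma \ref{finish}).
\end{enumerate}
Apply (1), repeat (2) until the error is a small multiple of the desired one, and apply (3). The total drift is $O(\eps_0)\le c_1/2$. The values of $p$ grow geometrically, so the total time is comparable to that of the last step. This proves Theorem \ref{thm1}. Since $f^{-1}\circ\Phi$ carries the points $\Phi^{-1}(v_j)$ to the true prevertices, it also proves Theorem \ref{thm2}.

The absolute constants $K,M,c_0,A,B,c_1,A_1,\eps_0,\delta,N,L$ are chosen in this order, each large or small enough in terms of those before it. The constants implied by $O$, $\lesssim$ and $\simeq$ do not depend on the last four, except in bounds for running times, degrees and the size of the tree. The letter $c$ denotes small positive constants of the same kind.

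Sections \ref{dome}--\ref{reps} construct the regions, and Section \ref{starting} proves (1). Section \ref{placing} puts the regions in a common plane and proves (3). Sections \ref{iterate} and \ref{fast} prove (2). Standard facts about mappings and series are collected in two appendices.

\section{The dome and the iota map}\label{dome}

In hyperbolic upper half-space take the union of the open half-balls whose base disks lie in $\Omega$. Its boundary $\Sigma$ is the \emph{dome} of $\Omega$. For $q\in\Omega$, let $\Pi(q)$ be the first point of $\Sigma$ touched by a growing horoball based at $q$. We use the following classical result.

\begin{thm}[Thurston, Sullivan, Epstein--Marden]\label{SEM}
With its path metric, $\Sigma$ is isometric to $\HH$. The map $\Pi:\Omega\to\Sigma$ is a quasi-isometry of the hyperbolic metrics with absolute constants, and extends continuously by the identity on $\partial\Omega$.
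\end{thm}

See \cite{EM}, and \cite[Theorem 1.1]{BC} for the quasi-isometry. The latter uses the Thurston metric, which on a simply connected domain is within a factor $2$ of the hyperbolic metric.

Let $\iota:\Sigma\to\HH$ be an isometry with $\iota(v_n)=\infty$ that preserves the order of the vertices. Then $\iota\Pi f$ is a quasi-isometry of $\HH$. Hence $h=f^{-1}\iota^{-1}:\R\to\R$ is $K$-quasisymmetric for an absolute $K$. Put $X=h^{-1}(Z)$. The algorithm will know $X$, but not $h$ or $Z$.

For an interval $I=[a,b]$ let
\[
\alpha^0_I(u)=h(a)+|h(I)|\,u .
\]
A \emph{marker} for $I$ is a point $q\in\Omega$ such that $f^{-1}(q)$ is within hyperbolic distance $K$ of $\alpha^0_I(i)$. If $\iota\Pi(q)$ is a bounded distance from $a+i|I|$, then $q$ is a marker for $I$, provided $K$ is large enough (Appendix \ref{background}).

\begin{lemma}\label{tiles}
In time $O(n)$ we can compute $X$ and cut $\HH$ into tiles along $O(n)$ disjoint geodesics, so that the following holds. Given $\zeta$ and a tile containing it, a point $q$ with $\iota\Pi(q)=\zeta$ can be found in time $O(1)$.
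\end{lemma}

\begin{proof}
The medial axis is the tree of centers of disks in $\Omega$ that touch $\partial\Omega$ at least twice. It has $O(n)$ edges, and Chin, Snoeyink and Wang \cite{CSW} compute it in time $O(n)$, along with the sides and vertices touched on each edge. (Their algorithm uses linear time triangulation \cite{Ch}, for which see also \cite{DI}.)

Each such disk contributes to $\Sigma$ the convex hull of its contact points in the hemisphere above it, and these sets fill $\Sigma$ \cite{EM}. A vertex of the medial axis thus gives an ideal polygon, which we cut into ideal triangles and map into $\HH$ by a M\"obius transformation. An edge gives a family of semicircles, which is mapped isometrically into $\HH$ as follows.

Suppose the disks touch two sides whose lines meet at angle $2a$. The point at angle $\phi$ on the semicircle whose feet are at distance $x$ from the apex goes to $x^{1/\sin a}e^{i\phi}$. For parallel sides $2a$ apart use $e^{x/a+i\phi}$, where $x$ is the position along the sides. If the disks touch a side and a vertex, invert about the vertex. The surface becomes a vertical cylinder over a circle, say of radius $a$ about $0$, and the point at height $y$ over $ae^{ix}$ goes to $ax+iy$. If they touch two vertices, the family is a single geodesic.

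The maps on adjacent pieces fit together after a M\"obius transformation, which is determined by the ends and one more point of their common geodesic. Composing these along the tree gives $\iota$ on every piece in total time $O(n)$. Finally, a point of $\Sigma$ on one of the hemispheres equals $\Pi(q)$, where $q$ is the base of the horoball tangent to the hemisphere from inside at that point.
\end{proof}

We add the ends of these geodesics to the polygon as vertices of angle $\pi$, so that their finite $\iota$-images belong to $X$. This multiplies $n$ by a constant. The \emph{width} of a geodesic is the distance between its ends, possibly infinite.

\begin{lemma}\label{marker}
Suppose we are given an interval $J$ and a widest geodesic with an end in $J$ or, if there is none, a tile bordering on $J$. Then in time $O(1)$ we can find a point that is a marker for every subinterval of $J$ of length at least $|J|/2$.
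\end{lemma}

\begin{proof}
Let $\zeta$ be the top of the semicircle on $J$. If no geodesic ends in $J$, then $\zeta$ lies in the given tile. If the given geodesic has width at least $|J|$, it passes a bounded distance from $\zeta$. Otherwise no geodesic separates it from $\zeta$, since a separating one would end in $J$ and be wider. So $\zeta$ lies in one of its two tiles. In each case apply Lemma \ref{tiles}.
\end{proof}

\section{A tree of intervals}\label{tree}

For $S\subset X$ let $d(S)=\dist(S,X\setminus S)$. Call $S$ a \emph{cluster} if $d(S)\ge L^3\diam S$. Single points and $X$ itself are clusters, and two clusters are nested or disjoint. The \emph{children} of a cluster are its maximal proper subclusters. Let $y_S=\min S$.

Let $S$ have at least two points, and let $Y$ consist of the points $y_{S'}$ of its children $S'$. Write $d_1(x)$ and $d_2(x)$ for the distances from $x$ to the nearest and second nearest points of $Y$, and put
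\[
s(x)=\max\big(d_1(x)/A,\ d_2(x)/L\big).
\]
Start with the interval $I_S$ of length $L\diam S$ centered at $y_S$. Bisect an interval $I$, with midpoint $m_I$, whenever $|I|>s(m_I)$. All the intervals so obtained form the \emph{grid} of $S$, and those not bisected are its \emph{leaves}. Since $s$ is $(1/A)$-Lipschitz,
\begin{equation}\label{size}
s(m_I)\le3|I|\ \text{ for every $I$},\qquad |I|\le s(m_I)\ \text{ for a leaf}.
\end{equation}
In particular, adjacent leaves have lengths within a factor $2$, and $X$ comes within $3A|I|$ of $m_I$.

A leaf is \emph{free} if $d_1(m_I)\ge A|I|$. A child has diameter at most $L^{-3}$ times its distance to any other, so $X$ stays at least $A|I|/2$ from the midpoint of a free leaf. Any other leaf has $L|I|\le d_2(m_I)\le3L|I|$. It is then close to just one child $S'$, and $|I|\simeq d(S')/L$. We say it is \emph{attached} to $S'$.

Let $J_{S'}$ be a leaf containing $y_{S'}$, called the \emph{host} of $S'$. Making $I_{S'}$ a child of $J_{S'}$ joins all the grids into one binary tree $\cT$. We count each interval among its own descendants.

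\begin{lemma}\label{count}
The tree $\cT$ has $O(n)$ vertices and can be built in time $O(n)$.
\end{lemma}

\begin{proof}
A cluster is a run of consecutive points whose bounding gaps exceed its inner gaps. Such runs are vertices of the Cartesian tree of the gap lengths, so all clusters can be listed in time $O(n)$ \cite{GBT}. The sets $Y$ have total size $O(n)$, so it suffices to treat one grid in time $O(\#Y)$.

Suppose $I$ is bisected. Put $\ell=|I|$ and let $y\in Y$ be nearest to $m_I$. Then $|y-m_I|<A\ell$, and another point of $Y$ is within $2L\ell$ of $y$. We claim that some point of $Y$ has distance between $\ell/L^3$ and $2L\ell$ from $y$. If not, at least two points of $Y$, counting $y$, lie within $\ell/L^3$ of $y$. The union of the corresponding children has diameter at most $3\ell/L^3$, and distance at least $L\ell$ from the rest of $X$. It is therefore a cluster, and it is not $S$, since $\diam S\ge\ell/L$. This contradicts the maximality of the children.

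Choose maximal $2^k$-separated subsets $Y_k\subset Y$ with $Y_{k+1}\subset Y_k$. The interval of radius $3L\ell$ about $y$ contains at most one point of $Y_k$ if $2^k>6L\ell$. By the claim it contains at least two if $2^k<\ell/(3L^3)$. So it contains a point of $Y_k\setminus Y_{k+1}$ for some $k$ between these bounds. Charge $I$ to this point. Each point is charged a bounded number of times, so the grid has $O(\#Y)$ intervals.

To evaluate $s(m_I)$ we need only the position of $m_I$ in the sorted list $Y$. Search for it by doubling steps from both ends of $Y\cap I$. If the halves of $I$ contain $k_1$ and $k_2$ points, this costs $O(\log(2+\min(k_1,k_2)))$. By induction on the tree these costs sum to $O(\#Y)$.
\end{proof}

Different grids live at very different scales, in the following sense.

\begin{lemma}\label{scales}
Suppose $S$ is a cluster, $I\in\cT$, and $|I|+\dist(I,y_S)\le d(S)/10$. Then either $I$ descends from $I_S$, or $I$ is in the grid of the parent of $S$ and $|I|\ge d(S)/(6L)$.
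\end{lemma}

\begin{proof}
Let $I$ be in the grid of $S_1$. If $S_1\subset S$, the first case holds. If $S_1$ is disjoint from $S$, then $I$ is within $\dist(S,S_1)/L^2$ of $S_1$, contrary to the hypothesis. Otherwise $S$ lies in a child $S'$ of $S_1$. Then $d_2(m_I)\ge d(S')/2$, and \eqref{size} gives $|I|\ge d(S')/(6L)$. This forces $S'=S$, because otherwise $d(S')\ge L^3d(S)$.
\end{proof}

\section{Charts and $\eps$-representations}\label{reps}

A \emph{chart} is a set $U=\{r\le|u-b|\le R\}$, where $r=0$ or $R=\infty$ is allowed. Write
\[
U[k]=\{kr\le|u-b|\le R/k\}.
\]
The intervals of $\cT$ and the clusters will both be called \emph{nodes}. Each node has charts, and one or two affine maps called \emph{frames}. We first describe their ideal positions. Fix $M=8^7$.

An interval $I$ has the frame $\alpha_I^0$. Fix finitely many disks $U$ of radius $c_0/(2M)$, centered in $[0,1]\times[c_0,1]$, such that the $U[9]$ cover this rectangle. The charts of $I$ are the images of these disks under $\alpha^0_I$, and their mirror images in $\R$. A free leaf also gets the images of a fixed family of disks of radius $1/M$, centered in $[0,1]$, such that the $U[9]$ cover $[0,1]\times[0,c_0]$.

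A cluster $S$ has an inner frame $h(y_S)+|h(I_S)|u$ and an outer frame $h(y_S)+|h(J_S)|u$. Its only chart is the annulus
\[
|h(I_S)|/B\le|z-h(y_S)|\le B|h(J_S)|.
\]
A single point has no inner frame, and its inner radius is $0$. The cluster $X$ has no outer frame, and its outer radius is $\infty$.

Two intervals of one grid are \emph{linked} if they share an endpoint and their lengths are within a factor $2$. A cluster $S$ is linked to $I_S$ by its inner frame and to $J_S$ by its outer frame. Every node has $O(1)$ links.

\begin{lemma}\label{geometry}
The ideal charts have the following properties.
\begin{enumerate}
\item[(a)] The sets $U[9]$ cover the plane. Those of two linked nodes share a point whose height is $\simeq1$ in both frames.
\item[(b)] On the charts of an interval $I$ we have $\rho\simeq|h(I)|$, and the radius of $U[1/M]$ is at most half the value of $\rho$ at its center. The annulus of $S$ separates $h(S)$ from the rest of $Z$. As $L\to\infty$, each of the following becomes negligible compared with the next: $\diam h(S)$, the inner radius, the outer radius, $\dist(h(y_S),Z\setminus h(S))$.
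\item[(c)] If sets $U[1/2]$ of two intervals meet, the intervals are joined by $O(1)$ links in one grid. Those of two clusters never meet. An interval with a set $U[1/2]$ coming within twice the outer radius of $h(y_S)$ either descends from $I_S$ or is $O(1)$ links from $J_S$. In the first case, if this set meets the set $U[1/2]$ of $S$, the interval is $O(1)$ links from $I_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use throughout that $h$ and $h^{-1}$ preserve, with uniform control, the statements that one distance is comparable to another or much smaller than it.

(a) Take $c_0$ below the ratio of the $h$-lengths of any two linked intervals. The box $h(I)\times[0,|h(I)|]$ is covered by the sets $U[9]$ of $I$, together with the boxes of its halves unless $I$ is a leaf. The only exceptions are the attached leaves. For large $B$, the box of a leaf attached to $S$ is covered by the set $U[9]$ of $S$ and the box of $I_S$. So is the whole upper half-plane when $S=X$. Induction gives the covering. For two linked intervals use the top corner of the smaller box above their common endpoint. For a cluster use the image of $i$ under the frame.

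(b) The set $X$ comes within $3A|I|$ of $m_I$. A chart of $I$ either has height $\gtrsim|h(I)|$ or belongs to a free leaf. In the second case $|u|\ge8$ on $(\alpha_I^0)^{-1}(Z)$ if $A$ is large. This gives the first statement. The rest holds because $|I_S|=L\diam S$ and $|J_S|\simeq d(S)/L\ge L^2\diam S$.

(c) By (b), two intervals whose sets meet have comparable lengths, and are at most a comparable distance apart. By Lemma \ref{scales} each descends from the root of the other's grid, so the grids agree. After $O(1)$ generations they have ancestors of equal length that coincide or are adjacent.

The annuli of disjoint clusters are small compared with the distance between them. If $S\subsetneq S_1$, the annulus of $S$ lies deep in the hole of that of $S_1$. Finally, an interval $I$ that comes near $h(y_S)$ as stated has $|I|+\dist(I,y_S)\lesssim d(S)/L$, and Lemma \ref{scales} applies. If it descends from $I_S$ and its set meets that of $S$, then $|I|\simeq|I_S|$ by (b).
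\end{proof}

Next we say which functions are \emph{admissible} on a chart. On a disk in $\HH$, every polynomial is. A disk centered on $\R$ corresponds to a side of the polygon, lying on a line $v+\omega\R$. There we allow $v+\omega g(u)$, where $g$ is a real polynomial.

For a cluster $S$, let $\ell_+$ and $\ell_-$ be the lines of the sides just after and just before its vertices. Let $\omega$ be the unit direction of the side on $\ell_+$, and put $\theta=1+\sum_S(\theta_j-1)$. If $\theta$ is not an integer, let $v=\ell_+\cap\ell_-$ and $\tau=0$. Otherwise the lines are parallel, and we choose $v\in\ell_+$ and $\tau\in\R$ with $v+i\pi\omega\tau\in\ell_-$. We allow the functions
\begin{equation}\label{form}
v+\omega\big(\tau\log u+u^\theta g(u)\big),\qquad 0\le\arg u\le\pi,
\end{equation}
where $g=\sum g_ju^j$ is a real Laurent polynomial. For a single point, $v$ is the vertex, $\tau=0$ and $j\ge0$. For $S=X$ we have $\theta=-\theta_n$, and we take $v=v_n$, $\tau=0$ and $j\le0$. These functions map the two halves of $\R$ into $\ell_\pm$. Their parameters can be found for all clusters in time $O(n)$.

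\begin{lemma}\label{laurent}
Let $F=f\circ\alpha$ with $\alpha$ affine. Suppose $|u|\le r_0$ on $\alpha^{-1}(h(S))$ and $|u|\ge R_0$ on the rest of $\alpha^{-1}(Z)$, where $r_0=0$ if $S$ is a point and $R_0=\infty$ if $S=X$. Where $\eta=r_0/|u|+|u|/R_0$ is small, $F$ has the form \eqref{form} with $g$ a real Laurent series, and $|\theta|\lesssim1$. Moreover
\[
uF'(u)=\omega u^\theta\sum_ja_ju^j,\qquad a_0>0,\qquad\sum_{j\ne0}|a_ju^j|\lesssim\eta a_0,
\]
where $a_j=(j+\theta)g_j$, except that $a_j=\tau$ if $j+\theta=0$.
\end{lemma}

\begin{proof}
By the Schwarz--Christoffel formula, $F''/F'$ has a real Laurent series with residue $\theta-1$. Apply Lemma \ref{pre} on the circles of radii $2r_0$ and $R_0/2$. It shows that $|\theta|\lesssim1$ and that the absolute values of the other terms sum to $O(\eta/|u|)$. Integrate and exponentiate to get the series for $uF'$. Then integrate term by term. The constant of integration has the stated form because $F$ maps the two real intervals into $\ell_\pm$.
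\end{proof}

An \emph{$\eps$-representation} consists of the following data. Each node has its own coordinate $u$. For an interval the charts are the fixed disks in that coordinate. For a cluster we are given $0\le r_1<r_2\le\infty$, and the chart is $\{r_1/B\le|u|\le Br_2\}$. For each chart meeting $\HH$ we are given an admissible $G_U$ of degree $O(\log\frac1\eps)$, and for each link an affine map $T_{\nu\mu}$.

We require that there exist affine maps $\alpha_\nu$, unknown to the algorithm, with the three properties below. The frame of an interval is now $\alpha_I$, and the frames of a cluster are $\alpha_S(r_1u)$ and $\alpha_S(r_2u)$. In formulas about a link, the map of a cluster always means the frame used by that link.
\begin{enumerate}
\item[(R1)] $|G_U-f\circ\alpha_\nu|\le\eps\,(\rho|f'|)\circ\alpha_\nu$ on $U\cap\HH$, for each chart $U$ of $\nu$.
\item[(R2)] The coefficients of $T_{\nu\mu}$ are within $\eps$ of those of $\alpha_\nu^{-1}\alpha_\mu$.
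\item[(R3)] If $\alpha$ is a frame and $\alpha^0$ the ideal one, the coefficients of $(\alpha^0)^{-1}\alpha$ are within $c_1$ of those of the identity. If $S$ is a point, $\alpha_S(0)=h(y_S)$.
\end{enumerate}
The largest deviation in (R3) is the \emph{drift}. We take $c_1$ so small that Lemma \ref{geometry}(a),(c) hold for the charts $\alpha_\nu(U)$, with $U[8]$ and $U$ in place of $U[9]$ and $U[1/2]$. We also make sure that Lemma \ref{laurent} applies on $U[1/M]$ for every annulus.

\section{Finding a starting point}\label{starting}

A \emph{configuration} consists of a conformal map $F$ on $\HH$, an increasing $K$-quasisymmetric map $h$ of $\R$ fixing $0$ and $1$, and a marker $q_J$, defined using $F$ and $h$, for every dyadic interval $J$. Fix $J_0=[0,2^k]$ so long that the markers of $[0,1]$ and $J_0$ always have preimages at distance at least $1$. We normalize by $q_{[0,1]}=0$ and $q_{J_0}=1$.

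By Koebe's theorem, configurations form a compact family under locally uniform convergence of $F$ and $h$ and convergence of each $q_J$. Call a configuration \emph{free} if $F$ continues to $\{|u|<5\}$ with $|F''/F'|\le2$. These also form a compact family.

\begin{lemma}\label{rigid}
For each $\delta>0$ there is an $N$ with the following property. Suppose two configurations satisfy $|q_J-\tilde q_J|\le1/N$ for all dyadic $J\subset[-N,N]$ with $|J|\ge1/N$. Then $|h-\tilde h|\le\delta$ on $[-2,3]$, and $|F-\tilde F|\le\delta$ on $[-1,2]\times[c_0/2,2]$. If both are free, then $|F-\tilde F|\le\delta$ on $\{|u|\le2\}$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that two configurations with the same markers have $F=\tilde F$ and $h=\tilde h$. The points $F^{-1}(q_J)$ are locally finite in $\HH$ and come within a bounded distance of every point. So by Koebe's theorem the finite accumulation points of the family $(q_J)$ form exactly the boundary of $F(\HH)$. Thus $F(\HH)$ and $\tilde F(\HH)$ have the same boundary. Both contain $0$, so they are equal, and $\tilde F^{-1}F$ is a M\"obius transformation. It takes $F^{-1}(q_J)$ to $\tilde F^{-1}(q_J)$. Letting $J$ shrink to $x$ shows that it takes $h(x)$ to $\tilde h(x)$. So it fixes $0$, $1$ and $\infty$, and is the identity.
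\end{proof}

The finitely many markers in Lemma \ref{rigid} are bounded in terms of $N$. After rounding to a mesh of size $1/(2N)$, only finitely many lists of them occur. For each list choose one configuration that produces it. Store a polynomial within $\delta$ of its $F$ on the rectangle, and a piecewise linear function within $\delta$ of its $h$ on $[-2,3]$. Do the same for free configurations and the disk $\{|u|\le2\}$. This finite table is part of the algorithm.

\begin{lemma}\label{start}
An $\eps_0$-representation with drift at most $\eps_0$ can be computed in time $O(n)$.
\end{lemma}

\begin{proof}
\emph{Markers.} For each interval in the grid of $S$, record a widest geodesic with an end in a child of $S$ that meets the interval. This takes time $O(n)$, working upward first through the clusters and then through each grid.

Fix $I$ in this grid, and rescale so that $I=[0,1]$. An interval $J$ from Lemma \ref{rigid} is a union of boundedly many intervals, each of which is in the grid, inside a leaf, or outside $I_S$. We find these by following links. Enlarge $J$ to contain the children it meets. As $L$ is much larger than $N$, this changes $J$ very little, and $J$ contains no other points of $X$. The recorded geodesics now give the input for Lemma \ref{marker}. So we get all the markers needed for $I$ in bounded time.

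\emph{Intervals.} Take $\alpha_I=\alpha_I^0$. After normalization, $f\circ\alpha_I$, $h$ and the markers form a configuration. It is free if $I$ is a free leaf, by Lemma \ref{pre}. The table gives polynomials satisfying (R1) with error $O(\delta)$. On a disk centered on $\R$, write the polynomial as $v+\omega g$ and take real parts of the coefficients of $g$; this does not increase the error. The table also gives $h$, and hence the ideal transition map of every link, with error $O(\delta)$.

\emph{Clusters.} Take $\alpha_S(0)=h(y_S)$, leaving the scale of $\alpha_S$ to be chosen, and put $F=f\circ\alpha_S$. Let the ideal frames be $\alpha_S(r_j^*u)$. From the entries for $I_S$ and $J_S$ we know $F(u)$ and $uF'(u)$ at $u=ir_j^*$, with error $O(\delta)|uF'|$. We need $G_U$ and numbers $r_j=r_j^*(1+O(\delta))$. For large $L$ we have $\eta\le\delta$ on the annulus. By Lemma \ref{laurent}, the terms of $g$ with $j\neq0$ and $|j+\theta|\ge\frac12$ can then be dropped at a cost $O(\delta)|uF'|$.

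Suppose $|\theta|<\frac12$, or $S$ is a point, or $S=X$. Then only $g_0$ remains. By choosing the scale we make the remaining function
\[
G_U=v+\omega u^\theta/\theta\quad(\theta\ne0),\qquad G_U=v+\omega\tau\log u\quad(\theta=0).
\]
This function is known exactly. Find $r_j$ from $r_j^\theta=|\theta(F(ir_j^*)-v)|$, or from $\tau\log r_j=\operatorname{Re}\,((F(ir_j^*)-v)/\omega)$. In the first equation the relative error is $O(|\theta|\delta)$, so both give $r_j^*$ with relative error $O(\delta)$.

In all other cases choose the scale so that $a_0=1$, and find $r_j$ from $r_j^\theta=r_j^*|F'(ir_j^*)|$. Take an integer $k\ne0$ with $|\theta-k|\le\frac12$. The remaining function is
\[
G_U=v+\omega\big(\tau\log u+u^\theta/\theta+g_{-k}u^{\theta-k}\big),
\]
in which only $g_{-k}$ is unknown. Let $j=1$ if $k>0$ and $j=2$ if $k<0$. Solve $G_U(ir_j)=F(ir_j^*)$ for $g_{-k}$ and take the real part. The error in $g_{-k}$ is $O(\delta r_j^k)$, which contributes $O(\delta|u|^\theta)$ on the whole annulus.

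All errors, and the drift, are $O(\delta)$. Take $\delta$ small compared with $\eps_0$.
\end{proof}

\section{Placing the charts}\label{placing}

From now on we are given an $\eps$-representation with $\eps\le\eps_0$.

\begin{lemma}\label{place}
In time $O(n)$ we can compute affine maps $\beta_\nu$ such that $\beta_\nu^{-1}\beta_\mu$ and $\alpha_\nu^{-1}\alpha_\mu$ have coefficients within $O(\eps)$ for every link.
\end{lemma}

\begin{proof}
It suffices to treat one grid. The grids and clusters are joined in a tree, so we can then move each by an affine map to make $\beta_\nu^{-1}\beta_\mu=T_{\nu\mu}$ on the links between them.

For each endpoint $a$ in the grid choose a leaf $J$ ending at $a$, and let $z(a)$ be the corresponding point $\alpha_J(0)$ or $\alpha_J(1)$. For $I=[a,b]$ write $|z(I)|=z(b)-z(a)$. By (R3), this is $|h(I)|(1+O(c_1))$. We can compute $\alpha_I^{-1}(z(a))$ within $O(\eps)$ for every $I$ ending at $a$: pass from $J$ to the adjacent leaf, and move upward on both sides. Each upward step adds an error $O(\eps)$ but multiplies the old error by a slope at most $1-c$. Hence we know $|z(I)|/|z(J)|$ with relative error $O(\eps)$ whenever $I$ and $J$ are linked.

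If some interval of length $\ell$ ends at $a$, choose one and let $\sigma_\ell(a)$ be its $z$-length. For $I=[a,b]$ of length $\ell$, let $\lambda(I)$ be our computed value of $|z(I)|/\sqrt{\sigma_\ell(a)\sigma_\ell(b)}$. We construct points $w(a)$ and numbers $\hat\sigma_\ell(a)>0$ such that, exactly,
\begin{equation}\label{lambda}
w(b)-w(a)=\lambda(I)\sqrt{\hat\sigma_\ell(a)\hat\sigma_\ell(b)} .
\end{equation}
At the root take $w(a)=0$ and $w(b)=\hat\sigma_\ell(a)=\hat\sigma_\ell(b)=1$. At an existing endpoint, let $\hat\sigma_{\ell/2}(a)$ be $\hat\sigma_\ell(a)$ times the computed value of $\sigma_{\ell/2}(a)/\sigma_\ell(a)$. When $I$ is bisected at $m$ into $I_1$ and $I_2$, put
\[
\sqrt{\hat\sigma_{\ell/2}(m)}=\frac{w(b)-w(a)}{\lambda(I_1)\sqrt{\hat\sigma_{\ell/2}(a)}+\lambda(I_2)\sqrt{\hat\sigma_{\ell/2}(b)}} .
\]
Then there is a unique $w(m)$ for which \eqref{lambda} holds on both halves.

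Put $\phi_\ell(a)=\sqrt{\sigma_\ell(a)/\hat\sigma_\ell(a)}$. Then $\phi_{\ell/2}(a)=e^{O(\eps)}\phi_\ell(a)$, and \eqref{lambda} says
\begin{equation}\label{density}
|z(I)|/|w(I)|=e^{O(\eps)}\phi_\ell(a)\phi_\ell(b).
\end{equation}
Let $x=|z(I_1)|/|z(I)|$, so that $c\le x\le1-c$. Substituting \eqref{density} in $|w(I)|=|w(I_1)|+|w(I_2)|$ gives
\[
\phi_{\ell/2}(m)=e^{O(\eps)}\big((1-x)\phi_\ell(a)+x\phi_\ell(b)\big).
\]
Let $\Delta(I)=|\log(\phi_\ell(a)/\phi_\ell(b))|$. As long as $\Delta(I)\le1$, it follows that $\Delta(I_j)\le(1-c)\Delta(I)+O(\eps)$ for both halves. Since $\Delta=0$ at the root, $\Delta=O(\eps)$ everywhere. By \eqref{density}, the ratios $|z(I)|/|w(I)|$ of linked intervals therefore agree up to a factor $e^{O(\eps)}$.

Let $\beta_I$ send the computed values of $\alpha_I^{-1}(z(a))$ and $\alpha_I^{-1}(z(b))$ to $w(a)$ and $w(b)$. For linked intervals the maps $\alpha_I\beta_I^{-1}$ agree, with relative error $O(\eps)$, in slope and at the common endpoint. This proves the lemma.
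\end{proof}

Put $\gamma_\nu=\alpha_\nu\beta_\nu^{-1}$. By Lemma \ref{geometry}(c), wherever charts $\alpha_\nu(U)$ and $\alpha_\mu(V)$ overlap,
\begin{equation}\label{agree}
\gamma_\mu'=\gamma_\nu'(1+O(\eps)),\qquad|\gamma_\mu^{-1}-\gamma_\nu^{-1}|\lesssim\eps\rho/\gamma_\nu' .
\end{equation}
For each chart take a radial piecewise linear cutoff that is $1$ on $U[7]$ and $0$ off $U[6]$. Dividing by the sum of the cutoffs gives a partition of unity $\chi_U$ on the $z$-plane, with $|\nabla\chi_U|\lesssim1/\rho$. Let $\Lambda=\sum\chi_U\gamma_\nu^{-1}$.

On $\alpha_\nu(U)$, the function $\Lambda-\gamma_\nu^{-1}$ has size $O(\eps\rho/\gamma'_\nu)$ and gradient $O(\eps/\gamma_\nu')$, by \eqref{agree}. So $\Lambda$ is a $(1+O(\eps))$-quasiconformal homeomorphism of the plane (Appendix \ref{background}), symmetric in $\R$. Moreover
\[
\Lambda\alpha_\nu(U[8])\subset\beta_\nu(U[7]),\qquad\beta_\nu(U[2])\subset\Lambda\alpha_\nu(U).
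\]

We now move everything to the $w$-plane. Thus $U$ means $\beta_\nu(U)$ and $G_U$ means $G_U\circ\beta_\nu^{-1}$. Put $W=\Lambda(Z)$ and $t(w)=\dist(w,W)$. The points of $W$ are the centers $\beta_S(0)$ of the one-point clusters.

By the inclusions above, the sets $U[7]$ cover the plane and the sets $U[2]$ obey Lemma \ref{geometry}(c). Since $\Lambda$ is quasisymmetric, $t\simeq\beta_I'$ on the charts of an interval $I$, and $t(w)\simeq|w-\beta_S(0)|$ on the annulus of $S$.

By (R1) and Lemma \ref{pre}, the function $\Psi_U=f^{-1}\circ G_U$ is defined on $U\cap\overline\HH$, using the local branch of $f^{-1}$. It is real on $\R$, since $G_U$ is admissible. We extend it by reflection, to $U$ or to its mirror image. On $U[2]$,
\begin{equation}\label{psi}
|\Psi_U-\gamma_\nu|\lesssim\eps\gamma_\nu't,\qquad\Psi_U'=\gamma_\nu'(1+O(\eps)).
\end{equation}
On the overlap of $U[2]$ and $V[2]$ we have $|G_U-G_V|\lesssim\eps t|G_U'|$, by \eqref{agree} and \eqref{psi}.

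\begin{lemma}\label{finish}
Let $\chi_U$ be the partition of unity made from the same cutoffs in the $w$-plane. Then $\Phi=\sum\chi_UG_U$ is a $(1+O(\eps))$-quasiconformal map of $\HH$ onto $\Omega$, and it takes $W\cup\{\infty\}$ to the vertices.
\end{lemma}

\begin{proof}
On $U[6]$ we have $\Phi-G_U=\sum_V\chi_V(G_V-G_U)$. This has size $O(\eps t|G_U'|)$ and gradient $O(\eps|G_U'|)$. So $f^{-1}\circ\Phi-\gamma_\nu$ has gradient $O(\eps\gamma_\nu')$ there. At a real point outside $W$, all the $G_V$ involved take values on the line of one side, and hence so does $\Phi$. Thus $f^{-1}\circ\Phi$ is real on $\R$ and extends by reflection. Near each point of $W\cup\{\infty\}$ it equals a single $\Psi_U$, which sends that point to its prevertex. By Appendix \ref{background} it is a $(1+O(\eps))$-quasiconformal homeomorphism of the plane, and it preserves $\HH$.
\end{proof}

\section{Improving a representation}\label{iterate}

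The \emph{core} of a chart $U=\{r\le|w-b|\le R\}$ is the square or square annulus $\{4r\le\|w-b\|_\infty\le R/4\}$. It lies between $U[6]$ and $U[2]$. Order the charts, with mirror images consecutive, and assign each point to the first core that contains it. This cuts the plane into polygonal cells. Let $\Psi=\Psi_U$ on the cell of $U$.

The cell boundaries consist of $O(n)$ segments, which we call \emph{sources}. We cut them at $\R$, and into pieces of length at most $ct$. Each core meets $O(1)$ others, which are found by following links, so the sources can be listed in time $O(n)$. At least one of the two cells along a source belongs to an interval. We make such an interval the \emph{owner} of the source and of its mirror image.

On a source in $\overline\HH$ with the cell of $U$ on its left and that of $V$ on its right, define
\[
\kappa=(G_U-G_V)/G_U' .
\]
Define $\kappa$ on the mirror image by reflection. This is a function we can compute. If $U$ belongs to $\mu$, then \eqref{psi} and Taylor's formula for $f$ give
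\begin{equation}\label{jump}
|\kappa|\lesssim\eps t,\qquad[\Psi]:=\Psi_U-\Psi_V=\gamma_\mu'\,\big(\kappa+O(\eps^2t)\big).
\end{equation}

Let $I$ be in the grid of $S$. Given a source, follow $\cT$ down to its owner, and let $J$ be the last interval on this path that is in the grid of $S$ and has $|J|\ge|I|$. The source is \emph{near} $I$ if $J$ exists and $|J|+\dist(I,J)\le A_1|I|$. Otherwise it is \emph{far}. A source near $I$ is also near the parent of $I$. Let $D_I$ be a disk about $\beta_I(0)$, of radius $\simeq\beta_I'$, containing the charts of all descendants of $I$ and the annuli they host.

\begin{lemma}\label{far}
If $A_1$ is large, no source far from $I$ meets the concentric disk $10D_I$. Sources near $I$ lie within $O(\beta_I')$ of $D_I$.
\end{lemma}

\begin{proof}
Suppose a source meets $10D_I$. There $t\lesssim\beta_I'$, so by quasisymmetry of $\Lambda\circ h$ its owner $I_1$ satisfies $|I_1|+\dist(I,I_1)\lesssim|I|$. By Lemma \ref{scales}, $I_1$ descends from $I_S$. So $J$ exists, and $\dist(I,J)\le O(|I|)+|J|$. Now either $J=I_1$, or $|J|=|I|$, or $J$ is a leaf. In the last case \eqref{size} gives $|J|\le3|I|+|m_I-m_J|/A$. In all cases $|J|+\dist(I,J)\lesssim|I|$, with a constant independent of $A_1$. The second statement follows from quasisymmetry.
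\end{proof}

For a cluster $S$, the near sources are those owned by descendants of $I_S$, and all others are far.

To work on a chart $U$ of a node $\nu$, we move $U$ to the front of the order. This deletes the parts of sources inside its core, and creates $O(1)$ new sources on the boundary of the core. We call the new sources near, except those on the outer boundary of an annulus, which we call far. With $b=\beta_\nu(0)$, put
\[
\cK_\nu(\zeta,w)=
\begin{cases}
\dfrac1{\zeta-w}&\text{on near sources},\\[2ex]
\dfrac1{\zeta-w}-\dfrac1{\zeta-b}-\dfrac{w-b}{(\zeta-b)^2}&\text{on far sources}.
\end{cases}
\]
The second expression equals $(w-b)^2/((\zeta-b)^2(\zeta-w))$. So for $w\in U[8]$ and $\zeta$ on any source,
\begin{equation}\label{kernel}
|\zeta-w|\gtrsim t(\zeta)+t(w),\qquad|\cK_\nu(\zeta,w)|\lesssim t(w)^2/|\zeta-w|^3 .
\end{equation}
Our correction term is the following integral over all the sources:
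\[
E_U(w)=\frac1{2\pi i}\int\kappa(\zeta)\,\cK_\nu(\zeta,w)\,d\zeta,\qquad w\in U[8].
\]

\begin{lemma}\label{newton}
Each node $\nu$ has an affine map $\tilde\gamma_\nu$ such that, for each of its charts $U$, we have on $U[8]$
\[
|E_U|\lesssim\eps t,\qquad|\tilde\gamma_\nu-\gamma_\nu|\lesssim\eps\gamma_\nu't,\qquad
|G_U-G_U'E_U-f\circ\tilde\gamma_\nu|\lesssim\eps^2t|G_U'| .
\]
The last estimate is asserted in $\overline\HH$.
\end{lemma}

\begin{proof}
Near $\infty$, $\Psi$ is an affine map plus $O(1/w)$. Apply Cauchy's formula to the difference on every cell and add. We find that $\Psi$ is this affine map plus $\frac1{2\pi i}\int[\Psi](\zeta-w)^{-1}d\zeta$. Move the first two Taylor terms of the far sources into the affine part. They are real by symmetry, so
\begin{equation}\label{cauchy}
\Psi_U(w)=\tilde\gamma_\nu(w)+\frac1{2\pi i}\int[\Psi](\zeta)\,\cK_\nu(\zeta,w)\,d\zeta,
\end{equation}
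where $\tilde\gamma_\nu$ is linear with real coefficients. Reordering the disks of an interval affects neither its far sources nor the behavior at $\infty$. So $\tilde\gamma_\nu$ is the same for all charts of $\nu$.

Put $Q=|\zeta-w|^2/(t(\zeta)t(w))$, so that $Q\gtrsim1$. Reflect $\zeta$ and $w$ into $\overline\HH$ if necessary, move both upward by $|\zeta-w|$, and join the resulting points by a segment. Along this path the integral of $1/t$ is $O(\log(2+Q))$. So the path is covered by a chain of $O(\log(2+Q))$ overlapping sets $V[2]$. By \eqref{agree}, the slope at $\zeta$ satisfies
\[
|\gamma_\mu'/\gamma_\nu'-1|\le(2+Q)^{O(\eps)}-1\lesssim\eps Q^{1/4}.
\]
Hence \eqref{jump} gives $[\Psi]=\gamma_\nu'(\kappa+O(\eps^2t(\zeta)Q^{1/4}))$. We claim that
\begin{equation}\label{sum}
\int t(\zeta)\,Q^{1/4}\,\frac{t(w)^2}{|\zeta-w|^3}\,|d\zeta|\lesssim t(w).
\end{equation}
The sources of one owner have total length $O(t)$. The owner also has a disk of area $\simeq t^2$, and these disks have bounded overlap. Since $t(\zeta)\ge|\operatorname{Im}\zeta|$, the part of the integral with $d\le|\zeta-w|<2d$ is at most a constant times
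\[
t(w)^{7/4}d^{-5/2}\iint_{|\zeta-w|\lesssim d}|\operatorname{Im}\zeta|^{-1/4}\,dx\,dy\lesssim t(w)^{7/4}d^{-3/4}.
\]
Summing over dyadic $d\gtrsim t(w)$ proves \eqref{sum}.

By \eqref{kernel}, \eqref{cauchy} and \eqref{sum}, we have $|E_U|\lesssim\eps t$ and
\[
\Psi_U=\tilde\gamma_\nu+\gamma_\nu'\big(E_U+O(\eps^2t)\big).
\]
Comparing with \eqref{psi} gives the second estimate, and hence $\tilde\gamma_\nu'=\gamma_\nu'(1+O(\eps))$. Therefore $G_U(w)=f\circ\tilde\gamma_\nu\,(w+E_U+O(\eps^2t))$. Taylor's formula gives the third estimate.
\end{proof}

The next lemma is proved in Section \ref{fast}.

\begin{lemma}\label{fmm}
Let $p$ be at least $2$ and at least the degrees of the $G_U$. In time $O(np\log p)$ we can compute, for all charts, polynomials of degree $p$ (Laurent polynomials for annuli) within $O(e^{-cp}t)$ of $E_U$ on $U[8]$. They are real for charts centered on $\R$. They have only powers $j\ge2$ for a one-point cluster, and only negative powers for $X$.
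\end{lemma}

\begin{lemma}\label{improve}
If the drift is at most $c_1/2$, we can compute an $\eps^{3/2}$-representation in time $O(np\log p)$, where $p\simeq\log\frac1\eps$. Its drift is larger by at most $O(\eps)$.
\end{lemma}

\begin{proof}
The new unknown maps are $\tilde\alpha_\nu=\tilde\gamma_\nu\beta_\nu$. The second estimate of Lemma \ref{newton} shows that each frame moves by $O(\eps)$, and that the center of a one-point cluster does not move. So (R3) holds.

Use Lemma \ref{fmm} with $e^{-cp}\le\eps^2$, and form $G_U-G_U'E_U$ with the computed $E_U$. This function is admissible. For an annulus this is because $G_U'$ is $\omega u^\theta$ times a real Laurent polynomial; recall that $\theta$ is an integer if $\tau\ne0$. It approximates $F=f\circ\tilde\alpha_\nu$ with relative error $O(\eps^2)$, but only on $U[8]$. To recover all of $U$, delete the terms of its series with $|j|>k$, where $8^k\simeq\eps^{-1/4}$.

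Consider an annulus, and let $g$ and $g^*$ be the series of the new function and of $F$. By Lemma \ref{laurent}, $|g-g^*|\lesssim\eps^2a_0$ on $U[8]$. Cauchy's estimates give $|(g_j-g_j^*)u^j|\lesssim\eps^2a_08^{|j|}$ on $U$. Lemma \ref{laurent} on $U[1/M]$ gives $\sum_{|j|>k}|g_j^*u^j|\lesssim a_0M^{-k}$ on $U$. So the truncated function has relative error
\[
O(\eps^28^k+8^{-7k})=O(\eps^{7/4})
\]
on $U$. The argument for a disk is the same, since $|F'|$ is comparable to a constant on $U[1/M]$ by Lemma \ref{pre}.

It remains to update a link $(\nu,\mu)$. By Lemma \ref{geometry}(a), we can choose points $u_1$ and $u_0=T_{\nu\mu}(u_1)$ of height $\simeq1$, well inside charts $V$ of $\mu$ and $U$ of $\nu$. Here we use the frame coordinates. Then $u_0$ is within $O(\eps)$ of $\tilde\alpha_\nu^{-1}\tilde\alpha_\mu(u_1)$. With the new functions, the Newton step
\[
u_0+\big(G_V(u_1)-G_U(u_0)\big)/G_U'(u_0)
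\]
is within $O(\eps^{7/4})$ of it. An affine map is determined by its value at $u_1$, so we obtain the new $T_{\nu\mu}$ to the same accuracy. For small $\eps_0$, all these errors are at most $\eps^{3/2}$.
\end{proof}

\section{Fast computation of the Cauchy integrals}\label{fast}

We prove Lemma \ref{fmm} by the fast multipole method \cite{GR,CGR}. Each operation on series below takes time $O(p\log p)$ by Appendix \ref{series}. We use $O(1)$ operations per node.

On each source, replace $\kappa$ by its Taylor polynomial of degree $p$ at the midpoint. The source is short compared with the disk on which $\kappa$ is holomorphic and $O(\eps t)$, so the error is $O(2^{-p}t)$. By \eqref{sum}, this changes $E_U$ by $O(2^{-p}t)$.

A \emph{group} is either a piece of one source, or the set of all sources owned by descendants of an interval $J$. Its \emph{size} is its length or $\beta_J'$, respectively. We \emph{split} a group by halving the piece, or by separating the sources of $J$ from the groups of its children. With $O(1)$ splittings we can reduce the sizes by any fixed factor.

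The moments of a group are the integrals $\int\kappa(\zeta)(\zeta-a)^k\,d\zeta$, $k\le p$, where $a$ is the midpoint of the piece or $\beta_J(0)$. Changing $a$ introduces no error in them. So one upward pass through $\cT$ gives the moments of all the groups of intervals.

Suppose a group and a target lie in disks whose radii add up to at most $9/10$ of the distance between their centers. Expand $1/(\zeta-w)$ about the two centers, up to degree $p$ in each variable. This \emph{converts} the moments into a polynomial on the target. The error in the kernel is $O(e^{-cp}|\zeta-w|^{-1})$, and the error in its second derivative is $O(e^{-cp}|\zeta-w|^{-3})$.

Next we go down $\cT$ and compute, for each $I$, a polynomial $P_I$ that approximates the Cauchy integral of the far sources on $D_I$. At the root it is zero. There are $O(1)$ intervals $J$ in the grid of $I$ with $|J|\ge|I|$ and $|J|+\dist(I,J)\le A_1|I|$, and they are found from the list for the parent. So the sources near $I$ form $O(1)$ groups of size $O(\beta_I')$.

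If the parent is in the same grid, the same is true of the sources near the parent but far from $I$. Split these to size $c\beta_I'$. By Lemma \ref{far} they can be converted to $D_I$. Add the results to the recentered polynomial of the parent.

If $I=I_S$, the new far sources are those near $J_S$ and not in the group of $I_S$. By Lemma \ref{geometry}(b),(c) they lie at distance $\gtrsim\beta_{J_S}'$ from $D_I$, which is far smaller than that. Split them to size $c\beta_{J_S}'$ and proceed in the same way.

Now let $U$ be a disk of $I$. Split the near sources into groups of size at most $c\beta_I'$. Such a small group of an interval lies close to $W$, so it misses $U$. We can therefore delete the parts of sources inside the core, add the new sources on its boundary, and still have $O(1)$ groups of this size. Convert them all to $U[8]$. Add $P_I$ with its constant and linear terms at $\beta_I(0)$ removed. This approximates $E_U$.

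For the annulus of $S$ the two ends are treated separately. At the outer end, use $P_{J_S}$ and the sources near $J_S$ that are not in the group of $I_S$. Split and trim them as before, and add the outer boundary of the core. Convert to the disk of radius $R/8$ about the center $b$, and remove the constant and linear terms at $b$. At the inner end, split and trim the group of $I_S$, and add the inner boundary of the core. These sources lie within $4\sqrt2\,r$ of $b$. So their moments about $b$ give a series in $1/(w-b)$ that converges geometrically for $|w-b|\ge8r$. For charts centered on $\R$, take real parts of the coefficients.

Each source contributes to the result through exactly one truncated expansion, and recentering a polynomial is exact. For a near source the error in $\cK_\nu$ is $O(e^{-cp}|\zeta-w|^{-1})$. For a far source we integrate the error in the second derivative twice from $\beta_\nu(0)$. In both cases the error is $O(e^{-cp}t(w)^2|\zeta-w|^{-3})$, so the total is $O(e^{-cp}t(w))$ by \eqref{sum}. This proves Lemma \ref{fmm}, and with it Theorems \ref{thm1} and \ref{thm2}.

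\appendix

\section{Background in analysis}\label{background}

For Koebe's theorem and quasiconformal maps see \cite{Po,Ah}. An increasing homeomorphism $h$ of $\R$ is $K$-quasisymmetric if adjacent intervals of equal length have images whose lengths are within a factor $K$. For such maps and their inverses, and for $K$-quasiconformal maps of the plane,
\[
\frac{|h(x)-h(y)|}{|h(x)-h(z)|}\le\psi\Big(\frac{|x-y|}{|x-z|}\Big),
\]
where $\psi$ is increasing, depends only on $K$, and tends to $0$ at $0$. The $K$-quasisymmetric maps fixing $0$ and $1$ form a compact family.

A quasi-isometry of $\HH$ that fixes $\infty$ and preserves the boundary orientation has quasisymmetric boundary values. It moves the center of each ideal triangle to within a bounded distance of the center of the image triangle. The bounds depend only on the quasi-isometry constants \cite{GH}. In Section \ref{dome} this is applied to the triangle $(a,b,\infty)$.

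Suppose a map of the plane tends to $\infty$ at $\infty$, and near each point it differs from some affine $\gamma$ by a function with Lipschitz constant $\eps\gamma'$, where $\eps<1$. Then it is a proper local homeomorphism, hence a homeomorphism, and it is $\frac{1+\eps}{1-\eps}$-quasiconformal.

By the Schwarz--Christoffel formula \cite{DT}, $f''/f'=\sum_{j<n}(\theta_j-1)/(z-z_j)$, where $z_j=f^{-1}(v_j)$.

\begin{lemma}\label{pre}
We have $|f''/f'|\le6/\rho$ on $\mathbb C\setminus Z$. Consequently $f$ continues analytically to the disk of radius $\rho(z)$ about any $z\in\overline\HH\setminus Z$. On the disk of radius $\rho(z)/2$ we have $|f'|\simeq|f'(z)|$, and on the disk of radius $c\rho(z)$ the map $f$ is univalent.
\end{lemma}

\begin{proof}
Koebe's theorem and symmetry give $|f''/f'|\le3/|\operatorname{Im}z|$. Let $z=x+iy$ and $a=\rho(x)$, so that $\rho(z)^2=a^2+y^2$. If $|y|\ge a$ we are done. Otherwise take $|y|<r<a$. On the circle $|\zeta-x|=r$ we have $|r^2-(\zeta-x)^2|=2r|\operatorname{Im}\zeta|$. By the maximum principle, $|(r^2-(\zeta-x)^2)f''/f'|\le6r$ inside it. Put $\zeta=z$ and let $r\to a$. The other statements follow by integration.
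\end{proof}

\section{Fast operations on series}\label{series}

The FFT computes convolutions of length $p$, and hence products and reciprocals of power series to $p$ terms, in time $O(p\log p)$ \cite{GG}. Our other operations are convolutions as well, after scaling by factorials as in \cite{ASU}. The coefficients of $u^j$ in $\sum_{k\le p}g_k(x+u)^k$ and in $\sum_{k\le p}g_k(x+u)^{-k-1}$ are
\[
\frac1{j!}\sum_{k\ge j}k!\,g_k\,\frac{x^{k-j}}{(k-j)!}
\qquad\text{and}\qquad
\frac{(-1)^j}{j!}\sum_k\frac{g_k}{k!}\,\frac{(j+k)!}{x^{j+k+1}} .
\]
These recenter a polynomial and convert moments to a polynomial. Together with the series of $(x+u)^\theta$ and $\log(x+u)$, they also give the Taylor coefficients of admissible functions, and hence of $\kappa$.

If $\mu_k$ are the moments about $a$, the moments $\tilde\mu_k$ about $a-x$ satisfy
\[
\frac{\tilde\mu_k}{k!}=\sum_{j\le k}\frac{\mu_j}{j!}\,\frac{x^{k-j}}{(k-j)!}.
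\]
Finally, the moments of $\sum g_j(\zeta-a)^j$ on a segment are $\sum_jg_j\int(\zeta-a)^{j+k}\,d\zeta$, where the integral is explicit and depends only on $j+k$.

\end{document}
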